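\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\PS}{\operatorname{PS}}

\begin{document}
\title{Linear equations in Piatetski-Shapiro primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Sun proved that a finite-complexity system of linear forms has the same weighted count, asymptotically, in the primes of the form $\lfloor n^{1/\gamma}\rfloor$ as in all the primes, when $\gamma<1$ is close enough to $1$. We give a short proof which needs only Vaughan's identity, Vaaler's approximation and van der Corput's third derivative test. It uses no nilsequences, inverse theorem, pseudorandom majorant or $W$-trick. For a system of $t$ forms it gives a power-saving error term in the explicit range $1-\gamma\leq 1/(100t\cdot 2^t)$.
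\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT-kAP} showed that there are arithmetic progressions of primes of every length. Their later work \cite{GT-linear,GT-nil}, completed with Ziegler \cite{GTZ}, counts asymptotically the prime values of every system of affine-linear forms of finite complexity. One would like such counts in thin subsets of the primes as well. A classical test case is the set of primes in
$$
\PS_c=\{\lfloor n^c\rfloor : n=1,2,\dots\}.
$$
For $1<c<12/11$, Piatetski-Shapiro \cite{PS} showed that this set has $(1+o(1))x^{1/c}/\log x$ elements up to $x$.

For $c$ near $1$, Balog and Friedlander \cite{BF} proved the three primes theorem in these primes, Mirek \cite{Mirek} proved Roth's theorem in them, and Li and Pan \cite{LiPan} found $k$-term progressions in them, in a range of $c$ depending on $k$. Shao and Sun \cite{SS} then obtained the asymptotic formula for all systems of finite complexity.

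The purpose of this paper is to give a simpler proof of the theorem of Shao and Sun. Write $\Lambda$ for the von Mangoldt function and, for $0<\gamma<1$, put
$$
\Lambda_\gamma(n)=\gamma^{-1}n^{1-\gamma}\Lambda(n)1_{\PS_{1/\gamma}}(n).
$$
Both functions are taken to vanish for $n\leq0$.

\begin{theorem}[Linear equations in Piatetski-Shapiro primes]\label{thm:main}
Let $d,t,L\geq1$ and $X\geq3$, and suppose that
$$
0<1-\gamma\leq\frac1{100t\cdot2^t}.
$$
For $1\leq i\leq t$ let $\psi_i(x)=\dot\psi_i\cdot x+\psi_i(0)$ be an affine-linear form on $\Z^d$ with integer coefficients, with $\|\dot\psi_i\|_\infty\leq L$ and $|\psi_i(0)|\leq LX$. Assume that the vectors $\dot\psi_i$ are nonzero and pairwise linearly independent. Then for every convex set $K\subset[-X,X]^d$,
$$
\sum_{x\in K\cap\Z^d}\prod_{i=1}^t\Lambda_\gamma(\psi_i(x))
=\sum_{x\in K\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(x))
+O_{d,t,L,\gamma}\big(X^{d-1/(100\cdot2^t)}\big).
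$$
\end{theorem}

This contains \cite[Theorem 1.1]{SS}, where the error is $o(X^d)$ and $1-\gamma$ is small in terms of $d,t,L$. As in that paper, the sum on the right can be evaluated by \cite{GT-linear,GT-nil,GTZ}. The evaluation plays no part in our proof. Taking the forms $n+im$ gives the following special case.

\begin{corollary*}[Counting $k$-term progressions]
If $k\geq3$ and $0<1-\gamma\leq1/(100k\cdot2^k)$, then for $X\geq3$,
$$
\sum_{\substack{n,m\geq1\\ n+(k-1)m\leq X}}\Big(\prod_{i=0}^{k-1}\Lambda_\gamma(n+im)-\prod_{i=0}^{k-1}\Lambda(n+im)\Big)\ll_{k,\gamma}X^{2-1/(100\cdot2^k)}.
$$
\end{corollary*}

The second theorem of \cite{SS} widens the range of Li and Pan to $1-\gamma<2^{-Ck}$ for some absolute constant $C$, by a separate transference argument. Since our range is explicit, that result now follows, with $C=4$, from the corollary and the Green--Tao theorem.

\begin{theorem}\label{thm:AP}
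Let $k\geq3$ and $0<1-\gamma\leq1/(100k\cdot2^k)$; this holds in particular when $1-2^{-4k}<\gamma<1$. Then the primes in $\PS_{1/\gamma}$ contain infinitely many non-trivial arithmetic progressions of length $k$.
\end{theorem}

We now describe the proof and its relation to earlier work. Shao and Sun show that $\Lambda_\gamma-\Lambda$ does not correlate with nilsequences. To pass from this to linear equations they use the inverse theorem for the Gowers norms \cite{GTZ}, in a form valid for unbounded functions, and then the generalized von Neumann theorem. Both steps require a pseudorandom majorant for $\Lambda_\gamma$. Its construction involves the $W$-trick, sieve correlation estimates, and a Weyl sum bound coming from Vinogradov's mean value theorem.

We test $\Lambda_\gamma-\Lambda$ directly against the sequence that occurs in the problem. The difference of the two sums in Theorem~\ref{thm:main} telescopes into $t$ terms of the shape
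\begin{equation}\label{eq:idea}
\sum_n(\Lambda_\gamma-\Lambda)(n)\sum_{\substack{x\in K\cap\Z^d\\ \psi_j(x)=n}}\ \prod_{i\neq j}f_i(\psi_i(x)),\qquad f_i\in\{\Lambda,\Lambda_\gamma\}.
\end{equation}
Once normalized, the inner sum $D(n)$ is an example of what we call a \emph{dual sequence}: a sum over the fibres of a linear form, in which each factor is constant in some direction transverse to the fibres. The key observation (Lemma~\ref{lem:dilate}) is that $m\mapsto D(\ell m)\overline{D(\ell'm)}$ is again a dual sequence, with no loss however large $\ell$ and $\ell'$ are. Vaughan's identity therefore reduces \eqref{eq:idea} to sums $\sum_m e(Am^\gamma)D(m)$, and in these each application of Cauchy--Schwarz removes one factor from $D$. We save a fixed power of $X$. For $\gamma$ near $1$ this outweighs the trivial bound $f_i\ll X^{1-\gamma}\log X$, so no majorant is needed.

The analytic outline of Section~\ref{sec:orth} (sawtooth expansion, type I and II sums, differencing, third derivative test) is that of \cite[Section 3]{SS}, with dual sequences in place of nilsequences. Using a power saving to compare Piatetski-Shapiro primes with all primes goes back to \cite{BF}; Mousavi \cite{Mousavi} does this for polynomial patterns of distinct degrees. Our dual sequences are variants of the dual functions of \cite{GT-kAP} and the generalized convolutions of Zhao \cite{Zhao}, and both papers exploit their good behaviour under products. Tao and Ter\"av\"ainen \cite{TT} restrict dual functions to the multiples of an integer. The Cauchy--Schwarz induction is the standard one, used for instance by Frantzikinakis \cite{Fra} for multiple correlation sequences. In a similar spirit to ours, Menon \cite{Menon} has recently obtained power savings for primes with sum-of-digits restrictions by applying Vaughan's identity inside a Gowers norm.

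Section~\ref{sec:prelim} states the two classical estimates that we quote and introduces dual sequences. Section~\ref{sec:orth} shows that $\Lambda_\gamma-\Lambda$ is orthogonal to them, and Section~\ref{sec:lin} deduces the two theorems. No result of \cite{SS} is used.

\section{Preliminaries}\label{sec:prelim}

We write $e(y)=e^{2\pi iy}$. A sum over $n\leq N$ runs over positive integers, and $\ell\sim R$ means $R<\ell\leq2R$. In Sections~\ref{sec:prelim} and~\ref{sec:orth} we fix $\gamma\in[3/4,1)$ and positive integers $s,q$. Implied constants there depend only on $\gamma,s,q$, unless a subscript indicates a further dependence.

\subsection{Harmonic analysis results}

\begin{lemma}[Vaaler]\label{lem:vaaler}
Put $\rho(y)=\{y\}-1/2$. For each integer $H\geq1$ there are coefficients $a_h\ll1/|h|$ and $b_h\ll1/H$ such that
$$
\Big|\rho(y)-\sum_{1\leq|h|\leq H}a_he(hy)\Big|\leq\sum_{|h|\leq H}b_he(hy)\qquad(y\in\R).
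$$
\end{lemma}

\begin{proof}
This is due to Vaaler \cite{Vaaler}; see \cite[Theorem A.6]{GK}.
\end{proof}

\begin{lemma}[Third derivative test]\label{lem:vdc}
Let $M,C\geq1$ and $\Delta>0$. Let $f$ be a smooth real function on an interval $J$ of length at most $M$, with $\Delta/C\leq|f'''|\leq C\Delta$ on $J$. Then
$$
\sum_{n\in J}e(f(n))\ll_C M\Delta^{1/6}+M^{1/2}\Delta^{-1/6}.
$$
\end{lemma}

\begin{proof}
See \cite[Theorem 5.11]{Tit}. The right side is at least $1$, so endpoints and intervals of length less than $1$ are harmless.
\end{proof}

\subsection{Dual sequences}

For a nonzero vector $v\in\R^r$, a \emph{$v$-line} is a set of the form $x+\R v$.

\begin{definition}[Dual sequences]\label{def:dual}
Let $\cD_s=\cD_{s,q}$ be the set of all functions $D:\Z\to\C$ that can be written as
$$
D(n)=\frac1V\sum_{\substack{x\in K\cap\Z^r\\ \psi(x)=n}}F_1(x)\cdots F_s(x).
$$
Here $r\geq1$, $V>0$, the set $K\subset\R^r$ is bounded and convex (possibly with empty interior), $\psi(x)=\dot\psi\cdot x+\psi(0)$ has integer coefficients, and $F_i:\R^r\to\C$ satisfies $|F_i|\leq1$. We require that for each $i$ there is a vector $v_i\in q^{-1}\Z^r$ such that
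\begin{itemize}
\item[(a)] $\dot\psi\cdot v_i=1$;
\item[(b)] $F_i$ is constant on every $v_i$-line;
\item[(c)] at most $V$ of the $v_i$-lines meet $K\cap\Z^r$.
\end{itemize}
\end{definition}

For example, three-term progressions lead to sums $\sum_m f_1(n+m)f_2(n+2m)$, for which $\psi(n,m)=n$, $v_1=(1,-1)$ and $v_2=(1,-1/2)$. The definition puts no bound on $r$ or on the lengths of the $v_i$, and our estimates will not depend on them.

By (a), if $x$ and $y$ lie on the same $v_i$-line, then
\begin{equation}\label{eq:line}
y-x=(\psi(y)-\psi(x))v_i.
\end{equation}
Thus each $v_i$-line has just one point with $\psi(x)=n$, and (c) gives $|D|\leq1$. The indicator function of a bounded interval lies in $\cD_s$: take $r=V=1$, $\psi(x)=x$, $v_i=1$ and $F_i=1$. Also, if $D\in\cD_s$ and $J$ is an interval, then $1_JD\in\cD_s$, as one sees on replacing $K$ by $K\cap\psi^{-1}(J)$. So an estimate for a sum that holds for all $D\in\cD_s$ holds for its partial sums too. We use this whenever we sum by parts.

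\begin{lemma}[Dilates and their products]\label{lem:dilate}
Let $D\in\cD_s$, and let $\ell,\ell'$ be positive integers. Then $m\mapsto D(\ell m)$ and $m\mapsto D(\ell m)\overline{D(\ell'm)}$ both belong to $\cD_s$.
\end{lemma}

\begin{proof}
The second sequence has the shape required in Definition~\ref{def:dual}, with $V^2$ in place of $V$ and with
\begin{gather*}
\wt K=\{(x,x',m)\in K\times K\times\R:\ \psi(x)=\ell m,\ \psi(x')=\ell'm\},\\
\wt\psi(x,x',m)=m,\qquad \wt F_i(x,x',m)=F_i(x)\overline{F_i(x')},\qquad \wt v_i=(\ell v_i,\ell'v_i,1).
\end{gather*}
The set $\wt K$ is bounded and convex, $q\wt v_i$ is integral, and (a) and (b) are clear. For (c), attach to each integer point $(x,x',m)$ of $\wt K$ the pair of $v_i$-lines through $x$ and $x'$. At most $V^2$ pairs occur. If $(x,x',m)$ and $(y,y',m+k)$ give the same pair, then $y-x=k\ell v_i$ and $y'-x'=k\ell'v_i$ by \eqref{eq:line}, so the two points lie on the same $\wt v_i$-line. This proves (c). For the first sequence, omit the variable $x'$ and keep $V$.
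\end{proof}

\section{Orthogonality to dual sequences}\label{sec:orth}

Put $\sigma_s=1/(3\cdot2^s)$. The aim of this section is the following estimate.

\begin{proposition}[Discorrelation with dual sequences]\label{prop:disc}
For $N\geq3$ and $D\in\cD_s$,
$$
\sum_{n\leq N}(\Lambda_\gamma(n)-\Lambda(n))D(n)\ll N^{1+(1-\gamma)-\sigma_s/16}(\log N)^2.
$$
\end{proposition}

It follows from a bound for exponential sums over primes.

\begin{proposition}[Twisted sums over primes]\label{prop:twist}
For $N\geq3$, $D\in\cD_s$ and $1\leq|h|\leq N^{1/4}$,
$$
\sum_{n\leq N}\Lambda(n)e(hn^\gamma)D(n)\ll N^{1-\sigma_s/8}(\log N)^2.
$$
\end{proposition}

We make this deduction first. We then estimate the corresponding sums without $\Lambda$, and finally bring in the primes.

\subsection{Deduction of Proposition~\ref{prop:disc} from Proposition~\ref{prop:twist}}

A positive integer $n$ lies in $\PS_{1/\gamma}$ exactly when $[n^\gamma,(n+1)^\gamma)$ contains an integer. This interval has length less than $1$, so $1_{\PS_{1/\gamma}}(n)=\lceil(n+1)^\gamma\rceil-\lceil n^\gamma\rceil$. Since $\lceil y\rceil=y+\rho(-y)+1/2$ and $(n+1)^\gamma-n^\gamma=\gamma n^{\gamma-1}+O(n^{\gamma-2})$, we obtain
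$$
\Lambda_\gamma(n)-\Lambda(n)=\frac{n^{1-\gamma}}{\gamma}\Lambda(n)\big(\rho(-(n+1)^\gamma)-\rho(-n^\gamma)\big)+O\Big(\frac{\Lambda(n)}n\Big).
$$
The error terms sum to $O((\log N)^2)$, and partial summation removes the weight $n^{1-\gamma}/\gamma$ at the cost of a factor $O(N^{1-\gamma})$. It therefore suffices to show, for $u\in\{0,1\}$ and all $D\in\cD_s$, that
\begin{equation}\label{eq:saw}
\sum_{n\leq N}\Lambda(n)\rho(-(n+u)^\gamma)D(n)\ll N^{1-\sigma_s/16}(\log N)^2.
\end{equation}

Let $H=\lfloor N^{\sigma_s/16}\rfloor$ and
$$
S_h(D)=\sum_{n\leq N}\Lambda(n)e(-h(n+u)^\gamma)D(n).
$$
For $y\geq1$ the function $(y+u)^\gamma-y^\gamma$ is monotone with values in $[0,1]$, so $e(-h((y+u)^\gamma-y^\gamma))$ has total variation $O(|h|)$. Proposition~\ref{prop:twist} and partial summation give
$$
S_h(D)\ll|h|N^{1-\sigma_s/8}(\log N)^2\qquad(1\leq|h|\leq H).
$$
This holds in particular for the dual sequence $1_{[1,N]}$. By Lemma~\ref{lem:vaaler} and $|D|\leq1$, the left side of \eqref{eq:saw} has modulus at most
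$$
\sum_{1\leq|h|\leq H}|a_hS_h(D)|+\sum_{|h|\leq H}|b_hS_h(1_{[1,N]})|\ll HN^{1-\sigma_s/8}(\log N)^2+\frac{N\log N}H,
$$
where the last term comes from $h=0$. This proves \eqref{eq:saw}. \qed

\subsection{Fractional power phases against dual sequences}

The third derivative test extends to sums weighted by a dual sequence, at the price of one more derivative for each factor after the first.

\begin{lemma}[Weighted derivative test]\label{lem:weighted}
Let $M,C\geq1$ and $T>0$. Let $\phi$ be a smooth real function on an interval $J$ of length at most $M$, with
$$
C^{-1}TM^{-s-2}\leq|\phi^{(s+2)}|\leq CTM^{-s-2}\quad\text{on }J.
$$
Then for every $D\in\cD_s$,
$$
\sum_{n\in J}e(\phi(n))D(n)\ll_C M\Big(\frac T{M^3}+\frac1T\Big)^{\sigma_s}.
$$
\end{lemma}

\begin{proof}
Call the sum $S$, and put $\eta=T/M^3+1/T$. Represent $D$ as in Definition~\ref{def:dual}; we may assume that $\psi(K)\subset J$. Grouping the points of $K\cap\Z^r$ into $v_s$-lines $\cL$, on each of which $F_s$ is constant, gives
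\begin{equation}\label{eq:group}
|S|\leq\frac1V\sum_{\cL}\Big|\sum_{x\in\cL\cap K\cap\Z^r}e(\phi(\psi(x)))\prod_{i<s}F_i(x)\Big|,
\end{equation}
where at most $V$ lines occur. We use induction on $s$.

Let $s=1$, so that the product is empty. The set $\cL\cap K$ is a segment, and $\cL\cap\Z^r$ is invariant under translation by $\pm qv_1$. Hence $\psi$ maps $\cL\cap K\cap\Z^r$ bijectively onto a disjoint union of at most $q$ arithmetic progressions in $J$, each with common difference $q$. Apply Lemma~\ref{lem:vdc} on each of them, with $f(y)=\phi(n_0+qy)$ and $\Delta=q^3T/M^3$. The inner sum in \eqref{eq:group} is then $O_C(M\eta^{1/6})$, as required.

Let $s\geq2$. Apply Cauchy--Schwarz to the sum over $\cL$ and expand the square. By \eqref{eq:line}, two points of $\cL\cap K\cap\Z^r$ differ by $kv_s$, where $k$ is an integer with $|k|\leq M$ and $kv_s\in\Z^r$. Summing over these $k$, we get
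$$
|S|^2\leq\sum_k\ \sum_{n\in J\cap(J-k)}e(\phi(n+k)-\phi(n))D_k(n),
$$
where
$$
D_k(n)=\frac1V\sum_{\substack{x\in K\cap(K-kv_s)\cap\Z^r\\ \psi(x)=n}}\ \prod_{i<s}F_i(x+kv_s)\overline{F_i(x)}.
$$
Since $K\cap(K-kv_s)$ is a convex subset of $K$, we have $D_k\in\cD_{s-1}$, with the same vectors $v_1,\dots,v_{s-1}$.

The term $k=0$ is $O(M)$. For $k\neq0$, the mean value theorem shows that $\phi(y+k)-\phi(y)$ satisfies the hypothesis of the lemma on $J\cap(J-k)$, with $s-1$ in place of $s$ and $T_k=T|k|/M$ in place of $T$. Moreover $T_k/M^3+1/T_k\leq\eta M/|k|$. The induction hypothesis now gives
$$
|S|^2\ll_C M+M\sum_{1\leq k\leq M}\Big(\frac{\eta M}k\Big)^{2\sigma_s}\ll M+M^2\eta^{2\sigma_s}.
$$
As $\eta\geq M^{-3/2}$, the second term dominates.
\end{proof}

\begin{lemma}[Fractional power phases]\label{lem:power}
Let $M\geq1$, and let $A$ be real with $M^{1/2}/4\leq|A|M^\gamma\leq4M^{5/2}$. Then for every $D\in\cD_s$,
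$$
\sum_{m\leq M}e(Am^\gamma)D(m)\ll M^{1-\sigma_s/2}.
$$
\end{lemma}

\begin{proof}
Put $M_j=2^{-j}M$. The intervals $(M_j,2M_j]$ with $j\geq1$ and $M_j\geq1$ cover every term except $m=1$. On each of them Lemma~\ref{lem:weighted} applies with $M_j$ in place of $M$, with $T=|A|M_j^\gamma$, and with $C$ depending only on $s$ and $\gamma$. Here $T/M_j^3+1/T\ll8^jM^{-1/2}$. Since $8^{\sigma_s}\leq\sqrt2$, the sum is
\[
\ll1+\sum_{j\geq1}2^{-j}M\big(8^jM^{-1/2}\big)^{\sigma_s}\ll M^{1-\sigma_s/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twist}}

We may assume that $D$ is supported on $[1,N]$. Put $w(n)=e(hn^\gamma)D(n)$ and $U=N^{1/4}$. With subscripts denoting truncation, Vaughan's identity reads
$$
\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1+\mu_{>U}*(\Lambda_{>U}*1).
$$
(It follows on splitting $\mu$ in $\Lambda_{>U}=\mu*1*\Lambda_{>U}$.) Both functions in parentheses are bounded in modulus by $\Lambda*1=\log$. We sum each of the four terms against $w$. The first contributes $O(U\log N)$.

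\medskip\noindent\emph{Type I sums.} The second and third terms contribute
$$
\ll\sum_{\ell\leq N^{1/2}}\Big(\Big|\sum_{m\leq N/\ell}w(\ell m)\log m\Big|+(\log N)\Big|\sum_{m\leq N/\ell}w(\ell m)\Big|\Big).
$$
Fix $\ell$, and put $M=N/\ell\in[N^{1/2},N]$ and $A=h\ell^\gamma$. Then $w(\ell m)=e(Am^\gamma)D(\ell m)$, and
$$
M^{1/2}\leq|A|M^\gamma=|h|N^\gamma\leq N^{5/4}\leq M^{5/2}.
$$
By Lemmas~\ref{lem:dilate} and~\ref{lem:power} and partial summation, the term indexed by $\ell$ is $O(MN^{-\sigma_s/4}\log N)$. The total is $O(N^{1-\sigma_s/4}(\log N)^2)$.

\medskip\noindent\emph{Type II sums.} The last term gives a bilinear sum over $\ell,m>U$ with $\ell m\leq N$. Separate the parts $\ell\leq N^{1/2}$ and $\ell>N^{1/2}$. In the second part $m\leq N^{1/2}$, and there we exchange the names of the variables. After a dyadic decomposition in $\ell$ we have $O(\log N)$ sums, each equal to $\log N$ times
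$$
S=\sum_{m\leq M}\beta_m\sum_{\ell\sim R}\alpha_\ell\,w(\ell m),\qquad N^{1/4}\leq R\leq N^{1/2},\quad M=N/R,
$$
for some $|\alpha_\ell|,|\beta_m|\leq1$. It remains to prove that $S\ll N^{1-\sigma_s/8}$. By Cauchy--Schwarz,
$$
|S|^2\leq M\sum_{\ell,\ell'\sim R}\Big|\sum_{m\leq M}e(A_{\ell,\ell'}m^\gamma)D(\ell m)\overline{D(\ell'm)}\Big|,\qquad A_{\ell,\ell'}=h(\ell^\gamma-\ell'^{\,\gamma}).
$$
Let $\ell\neq\ell'$. Since $R\leq M$, $N\leq M^2$ and $\gamma\geq3/4$, we have
$$
\tfrac14M^{1/2}\leq\tfrac14M^{2\gamma-1}\leq\gamma(2R)^{\gamma-1}M^\gamma\leq|A_{\ell,\ell'}|M^\gamma\leq2N^{5/4}\leq2M^{5/2}.
$$
By Lemmas~\ref{lem:dilate} and~\ref{lem:power}, the inner sum is then $O(MN^{-\sigma_s/4})$. For $\ell=\ell'$ it is at most $M$. Hence
$$
|S|^2\ll M^2R+M^2R^2N^{-\sigma_s/4}\ll N^{2-\sigma_s/4},
$$
which completes the proof. \qed

\section{Linear equations}\label{sec:lin}

\subsection{Proof of Theorem~\ref{thm:main}}

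Implied constants may now depend on $d,t,L,\gamma$. We may assume that $L$ is an integer. Put
$$
q=(2L^2)!,\qquad N=(d+1)LX,\qquad B=\gamma^{-1}N^{1-\gamma}\log N.
$$
Then $|\psi_i|\leq N$ on $K$, and $0\leq\Lambda(n),\Lambda_\gamma(n)\leq B$ for $|n|\leq N$. The difference between the two sums in the theorem is $E_1+\dots+E_t$, where
$$
E_j=\sum_{x\in K\cap\Z^d}(\Lambda_\gamma-\Lambda)(\psi_j(x))\prod_{i<j}\Lambda(\psi_i(x))\prod_{i>j}\Lambda_\gamma(\psi_i(x)).
$$
Fix $j$. For $i\neq j$, let $f_i:\R\to[0,B]$ agree with $\Lambda$ (if $i<j$) or $\Lambda_\gamma$ (if $i>j$) on the integers in $[1,N]$, and vanish elsewhere. Put $F_i(x)=f_i(\psi_i(x))/B$ for $i\neq j$, and $F_j=1$. We check the conditions of Definition~\ref{def:dual}, with $s=t$ and $\psi=\psi_j$.

For $i\neq j$, the matrix with rows $\dot\psi_j,\dot\psi_i$ has a nonzero $2\times2$ minor, of modulus at most $2L^2$. Cramer's rule in the corresponding two coordinates gives $v_i\in q^{-1}\Z^d$ with
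$$
\dot\psi_j\cdot v_i=1,\qquad\dot\psi_i\cdot v_i=0,\qquad\|v_i\|_\infty\leq L.
$$
For $v_j$, choose a nonzero entry of $\dot\psi_j$ and divide the corresponding standard basis vector by it. Then (a) and (b) hold for every $i$.

Now consider a $v_i$-line through a point of $K\cap\Z^d$. Move from that point in steps of $qv_i$, stopping just before leaving $[-X,X]^d$. We reach an integer point of the cube within distance $qL$ of its boundary. There are $O(X^{d-1})$ such points, and distinct $v_i$-lines are disjoint. So (c) holds with some $V\ll X^{d-1}$.

These data define a sequence $D\in\cD_t$, and Proposition~\ref{prop:disc} gives
$$
E_j=B^{t-1}V\sum_{n\leq N}(\Lambda_\gamma(n)-\Lambda(n))D(n)\ll X^{d+t(1-\gamma)-1/(48\cdot2^t)}(\log X)^{t+1}.
$$
Since $t(1-\gamma)\leq1/(100\cdot2^t)$ and $1/48>2/100$, the theorem follows. \qed

\begin{remark}
The bound for $E_j$ uses nothing about the functions $f_i$ except that they are $O(B)$, so they may all be taken to be $\Lambda_\gamma-\Lambda$. Applied to the $2^k$ forms $n+\omega\cdot h$ with $\omega\in\{0,1\}^k$, it shows that the Gowers norm $\|\Lambda_\gamma-\Lambda\|_{U^k[X]}$ decays like a power of $X$ when $1-\gamma$ is small in terms of $k$.
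\end{remark}

\subsection{Proof of Theorem~\ref{thm:AP}}

The first range contains the second because $100k\leq8^k$ for $k\geq3$. Green and Tao \cite{GT-kAP} proved that, for large $X$, the primes up to $X$ contain $\gg_kX^2/(\log X)^k$ non-trivial $k$-term progressions. The corollary to Theorem~\ref{thm:main} therefore gives
$$
\sum_{\substack{n,m\geq1\\ n+(k-1)m\leq X}}\ \prod_{i=0}^{k-1}\Lambda_\gamma(n+im)\gg_k\frac{X^2}{(\log X)^k}
$$
once $X$ is large in terms of $k$ and $\gamma$. There are $O(X^{1/2})$ higher prime powers up to $X$, and each lies in at most $kX$ of these progressions. The progressions containing one contribute $O_{k,\gamma}(X^{3/2+k(1-\gamma)}(\log X)^k)=O_{k,\gamma}(X^{7/4})$. So the total weight of the progressions of primes in $\PS_{1/\gamma}\cap[1,X]$ tends to infinity with $X$, and there are infinitely many such progressions. \qed

\end{document}
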